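\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bp}[1]{\langle #1\rangle}
\newcommand{\spa}{\operatorname{span}}

\begin{document}
\title{Quadratic Line Complexes, Frobenius Modules and The Non-Orthogonal Separation of The Hamilton-Jacobi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study separation of variables, orthogonal or not, for the null Hamilton-Jacobi equation on conformally flat spaces of dimension $n\geq4$ and arbitrary signature. We first show that every essential coordinate is either a confocal cyclidic coordinate or a root of a polynomial family of null spheres. We then find the relations between these families and obtain a necessary and sufficient algebraic description of all separable systems. When no coordinate is null, the metric is given in closed form by a Frobenius algebra and a module over it. When two or more coordinates are null, the description includes a linear rank condition. This condition is void in Euclidean and Lorentzian signature, where we obtain all R-separable coordinates for the Laplace and wave equations. The classification contains that of separable systems in spaces of constant curvature of any signature. Finally we show that the underlying linear algebra is wild.
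\end{abstract}

\tableofcontents

\section{Introduction}

Eisenhart \cite{Eis34} reduced orthogonal separation of the Hamilton-Jacobi equation to a problem about Killing tensors. Kalnins and Miller \cite{KM81} and Benenti \cite{Ben97} extended this theory to arbitrary separable coordinates. Such coordinates are of two kinds. The \emph{ignorable} ones come from an abelian algebra of Killing vectors. The others are called \emph{essential}, and in indefinite signature some of them may have null gradient. Separation of the null equation $G(dW,dW)=0$, which underlies the R-separation of the Laplace and wave equations, is called \emph{conformal separation} \cite{KM83,BCR05}.

The orthogonal problem in spaces of constant curvature has been solved. The Riemannian case is due to Kalnins and Miller \cite{KM86,Kal86}, and the list for all signatures was proposed by Kalnins, Miller and Reid \cite{KMR84}. Rajaratnam and McLenaghan \cite{RM14a,RM14b} showed that these webs are built recursively from concircular tensors and warped products. Bolsinov, Konyaev and Matveev \cite{BKM} proved that the list of \cite{KMR84} is complete. In Riemannian spaces of constant curvature every separable system has an orthogonal equivalent \cite{Kal86}, but in indefinite signature this is false.

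Less is known about conformal separation. The cyclidic coordinates go back to Darboux and B\^ocher \cite{Boc94}, see also \cite{Eis35}. Lists that include non-orthogonal systems were computed in low dimensions, see \cite{KM78} for $n=4$, and the time-dependent Schr\"odinger equation was treated in \cite{KM87}. To our knowledge no classification of the non-orthogonal systems has been published for general dimension. The conclusion of \cite{RM14a} leaves the non-orthogonal case aside, and asks whether conformally separable webs have invariant tensors from which their Killing-St\"ackel spaces can be computed algebraically.

In this article we treat these questions together. Our main result, Theorem~\ref{thm:main}, identifies the conformally separable systems on a conformally flat space of dimension $n\ge4$ with certain algebraic data on $\R^{n+2}$. The data are self-adjoint operators $A_\alpha$ satisfying relations $(A_\alpha-e)(A_{\alpha'}-f)=0$, polynomial curves of null vectors, and an abelian algebra preserving all of these. The operators $A_\alpha$ are the invariant tensors asked for in \cite{RM14a}. If two or more coordinates are null, the data must also satisfy a rank condition on a finite system of linear equations. We do not solve this system in closed form.

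The proofs cited above integrate curvature equations. Our approach is instead to reverse a classical fact of line geometry, namely that the tangent lines of a quadric form a quadratic complex. Separation of a non-null coordinate forces the null geodesics tangent to each level set to lie in such a complex. We deduce that the level sets are cyclides, and a matrix Riccati equation then shows that they are confocal.

Section~\ref{sec:coords} determines the essential coordinates and Section~\ref{sec:class} proves the classification. Section~\ref{sec:frob} gives the metric explicitly when no coordinate is null. Section~\ref{sec:app} contains the applications to the wave equation and to spaces of constant curvature, and shows that no explicit list can be expected in general signature.

\section{Preliminaries and Notation}

All arguments are local and are made near a generic point. The contravariant metric is $G$. We identify a symmetric contravariant tensor with the corresponding polynomial in the momenta.

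\subsection{Separable systems}

By \cite{KM81,Ben97}, separable coordinates are equivalent to coordinates $(x_1,\dots,x_m,t^1,\dots,t^{n-m})$ in which
\begin{equation}\label{eq:nf}
G=\sum_{i=1}^m\varphi^iF_i,\qquad
F_i=\begin{cases}\pm p_i^2+\Phi_i(x_i)&\text{if $x_i$ is non-null,}\\ 2\theta_i(x_i)\,p_i+\Phi_i(x_i)&\text{if $x_i$ is null.}\end{cases}
\end{equation}
Here $\fa$ is the abelian algebra spanned by the fields $\partial/\partial t^\mu$, and $\theta_i(x_i)\in\fa$, $\Phi_i(x_i)\in S^2\fa$. The $\varphi^i$ are defined by $\sum_i\varphi^iS_{ij}(x_i)=\delta_{1j}$ for an invertible St\"ackel matrix $S$.

\begin{definition}
A \emph{separable system} consists of the algebra $\fa$ and the foliations $x_i=\text{const}$ of such coordinates. A \emph{conformally separable system} is a separable system for some metric in the conformal class.
\end{definition}

The latter are the separable systems of the null equation \cite{KM83}. If $m=0$ the coordinates are Cartesian, so we assume $m\geq1$.

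The equations $F_i=\sum_jS_{ij}(x_i)I_j$ define Killing tensors $I_1=G,I_2,\dots,I_m$, which span the \emph{Killing-St\"ackel space} (KS-space). Each $dx_i$ is an eigenform of each $I_j$. For a non-null coordinate $x_i$ and a constant $c$, the Killing tensor
\begin{equation}\label{eq:Kc}
K_i(c):=\sum_jS_{ij}(c)I_j-\Phi_i(c)\quad\text{equals}\quad\pm p_i^2\quad\text{on }\{x_i=c\}.
\end{equation}
Since $\varphi^i\det S$ is a cofactor independent of $x_i$, we also have
\begin{equation}\label{eq:LC}
\partial_i\partial_j\log|\varphi^i/\varphi^j|=0\qquad(i\ne j).
\end{equation}

\begin{theorem}[Benenti's Theorem \cite{Ben97}]\label{thm:ben}
Let $x_1,\dots,x_m$ be independent functions with pairwise orthogonal differentials, each everywhere null or nowhere null. Let $\fa$ be an $(n-m)$-dimensional abelian algebra of point-wise independent Killing vectors annihilating them. These form a separable system iff there is an $\fa$-invariant Killing tensor $K$ having the $dx_i$ as eigenforms with pairwise distinct eigenvalues. In that case an $\fa$-invariant function $U$ has the form $\sum\varphi^iU_i(x_i)$ iff $d(K\,dU)=0$.
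\end{theorem}

\subsection{The null cone}

From now on $M$ is conformally flat of dimension $n\geq4$. We identify it locally with the projectivized null cone $\N$ of a space $\V$ of dimension $n+2$ with scalar product $\bp{\cdot,\cdot}$. Subsets of $M$ are identified with the cones over them. A metric in the conformal class is a local section of $\N$, and vectors and covectors at $X$ are represented by elements of $X^\perp/X$. Hyperplane sections of $\N$ are called \emph{spheres}. For a self-adjoint operator $Q$ we write $Q(X):=\bp{QX,X}$, and we call $\{Q(X)=0\}$ a \emph{cyclide}. Scalars are identified with multiples of the identity.

The conformal Killing vectors are the fields $\xi X \bmod X$ with $\xi\in\so(\V)$. Modulo multiples of $G$, every conformal Killing tensor (CKT) of valence two is a quadratic form on $\Lambda^2\V$, evaluated on $X\wedge P$ where $P$ is the momentum \cite{Eas05}. It is determined modulo $G$ by its values on the complex totally null planes $X\wedge P$, that is, on the complex null lines of $M$. In particular we have the CKT
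\[
\Lambda^2Q\,(X\wedge P):=Q(X)Q(P)-\bp{QX,P}^2 .
\]
Modulo $G$ it does not change when a scalar is added to $Q$.

The covectors $dx_i$ of a conformally separable system are eigenforms, with distinct eigenvalues, of a CKT acting on the annihilator of the orbits of $\fa$. Hence their directions are algebraic functions of $X$, and the level sets of $x_i$ are analytic.

\subsection{Cyclidic coordinates}

Let $A$ be self-adjoint with minimal polynomial of degree $m_A+2\ge3$. The \emph{roots} of $A$ at $X\in\N$ are the solutions $z$ of
\[
\bp{(A-z)^{-1}X,X}=0 .
\]

\begin{lemma}\label{lem:roots}
At a generic point the following hold.
\begin{enumerate}
\item There are $m_A$ roots. They are simple and non-constant, and none is an eigenvalue of $A$. The root $z$ has the non-null normal $(A-z)^{-1}X$, and the normals of distinct roots are orthogonal.
\item The eigenforms of $\Lambda^2A$ are the normals of the roots and the covectors represented by eigenvectors of $A$. The eigenvalue is $A(X)\beta$, where $\beta$ is the root or the eigenvalue of $A$ respectively.
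\end{enumerate}
\end{lemma}
\begin{proof}
Clear denominators with the minimal polynomial. The coefficients of the numerator are related by an invertible triangular transformation to the functions $\bp{A^jX,X}$, $0\le j\le m_A+1$. These have independent differentials at a generic point of $\N$, and the first vanishes on $\N$. This gives the claims on the roots. The square of the normal is $\partial_z\bp{(A-z)^{-1}X,X}\neq0$, and orthogonality follows from the resolvent identity.

Since $A(X)\ne0$, each class in $X^\perp/X$ has a unique representative $\nu\perp AX$, and $\Lambda^2A(X\wedge\nu)=A(X)\bp{A\nu,\nu}$. So $\nu$ is an eigenform iff $A\nu=\beta\nu+\gamma X+\delta AX$. Pairing with $X$ gives $\delta=0$. If $\gamma=0$, then $\nu$ is an eigenvector of $A$. If $\gamma\ne0$, then $\beta$ is not an eigenvalue, because a generic $X$ does not lie in the image of a singular $A-\beta$. Then $\nu=\gamma(A-\beta)^{-1}X$, and $\nu\perp X$ says that $\beta$ is a root. The converse is immediate.
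\end{proof}

\section{The essential coordinates}\label{sec:coords}

In this section we fix a conformally separable system on $M$. We first treat each essential coordinate on its own and then find the relations between them.

\subsection{Non-null coordinates}

The following lemma is the key step.

\begin{lemma}[Tangent complexes]\label{lem:complex}
Let $\Sigma$ be a connected analytic non-null hypersurface which is not umbilical, with nowhere zero normal field $\nu$. Suppose a CKT $K$ satisfies $K(X\wedge P)=\pm\bp{\nu,P}^2$ for all $X\in\Sigma$ and all null $P$. Then there is a self-adjoint $Q$, unique up to adding a scalar, with $\nu\equiv QX\bmod X$ on $\Sigma$. The quadratic forms vanishing on $\Sigma$ are the combinations of $Q$ and $1$, and $K=\mp\Lambda^2Q$ modulo $G$.
\end{lemma}
\begin{proof}
We complexify and take the upper sign. As $n\ge4$, there are three-dimensional totally null subspaces $T\subset\V$. They form one irreducible family (two if $n=4$), and every null line lies in a plane $\mathbb P(T)$ of each family. Let $K_T$ be the restriction of $K$ to $\Lambda^2T$. It is a quadratic form on the lines of $\mathbb P(T)$.

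Choose a non-umbilical point $X\in\Sigma$ and a null tangent vector $P$ on which the second fundamental form is non-zero. The space $\{X,P\}^\perp/\spa\{X,P\}$ is non-degenerate of dimension $n-2\ge2$, so it is spanned by null vectors. Hence there is a $T\ni X,P$ not orthogonal to $\nu$. Near $X$, the set $\Sigma\cap\mathbb P(T)$ is then a smooth curve which is not a line. Its tangent lines are zeros of $K_T$, and $K_T\neq0$. If $K_T$ had rank at most two, these tangent lines would be concurrent and the curve would be a line. So $K_T$ has rank three, and the same holds for a generic member of the family of $T$.

For such a $T$, the points $X\in\mathbb P(T)$ at which $P\mapsto K(X\wedge P)$ is a square on $T/X$ form a smooth conic $C_T$, given by the adjugate of $K_T$. Moreover $K_T$ is a multiple of $\Lambda^2$ of the equation of $C_T$. The condition that this form be a square for all $T\ni X$ is algebraic in $X$. It holds on $\Sigma$, and hence on the Zariski closure $\bar\Sigma$. Therefore
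\[
\bar\Sigma\cap\mathbb P(T)\subset C_T .
\]

Thus $\bar\Sigma$ is an irreducible hypersurface of the quadric $M$. By Klein's theorem \cite[Ex.~II.6.5]{Har77}, its ideal in the coordinate ring of $\N$ is generated by one form, say of degree $d$. A generic null line meets $\bar\Sigma$ in $d$ distinct points, since the null lines form a family of dimension $2n-3$ and those tangent to $\bar\Sigma$ or meeting its singular locus form one of dimension at most $2n-4$. This line lies in a generic $\mathbb P(T)$, so $d\le2$. Spheres are umbilical, so $d=2$. Call the form $Q$. Then $Q|_T$ is an equation of $C_T$, and $K_T=-c_T\Lambda^2Q|_T$ for a constant $c_T$.

Write $\nu\equiv fQX$ on $\Sigma$. Then $f^2=c_T$ along $\Sigma\cap\mathbb P(T)$. The tangent directions of these curves fill an open subset of the null cone of $T\Sigma$, so they span $T\Sigma$ and $f$ is constant. Rescale $Q$ so that $f=1$. Then $K+\Lambda^2Q$ vanishes on an open set of subspaces $T$, and hence on all null lines.

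Finally, if $Q'X\equiv0\bmod X$ on $\Sigma$, then $\Sigma$ lies in an eigenspace of $Q'$. Since $\Sigma$ spans $\V$, the operator $Q'$ is scalar. This gives uniqueness, and shows that $Q$ can be taken real.
\end{proof}

\begin{proposition}[Non-null coordinates are cyclidic]\label{prop:nonnull}
Let $x_i$ be a non-null essential coordinate. Then there is a self-adjoint $A$, with minimal polynomial of degree at least three, such that:
\begin{enumerate}
\item $x_i$ is a function of a root $z$ of $A$, and $K_i(x_i)$ is a non-zero multiple of $\Lambda^2(A-z)^{-1}$ modulo $G$, with a factor depending only on $x_i$;
\item $A$ commutes with $\fa$;
\item every $dx_j$ is an eigenform of $\Lambda^2A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Sigma_c=\{x_i=c\}$, and let $X(x,t)$ be a section of $\N$.

\textbf{Case 1} (the generic $\Sigma_c$ is not umbilical). The field $\partial_i$ is normal to $\Sigma_c$. By \eqref{eq:Kc} and Lemma~\ref{lem:complex} there is a unique trace-free $Q(c)$ with
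\[
\partial_iX\equiv Q(x_i)X \bmod X,\qquad \bp{Q(x_i)X,X}=0,\qquad K_i(c)=\mp\Lambda^2Q(c).
\]
By uniqueness, $Q(c)$ is smooth in $c$ and commutes with $\fa$. Differentiating the second equation shows that the quadratic form $Q'(c)+2Q(c)^2$ vanishes on $\Sigma_c$. Hence
\begin{equation}\label{eq:ricc}
Q'=-2Q^2+\lambda(c)Q+\mu(c)
\end{equation}
for scalar functions $\lambda,\mu$.

Put $A=Q(c_0)$. The flow of the scalar equation \eqref{eq:ricc} consists of M\"obius transformations, so $Q(c)$ is a M\"obius function of $A$. For $c\neq c_0$ near $c_0$ this function is not affine, since $\Sigma_c$ does not lie on the cyclide of $A$. So $Q(c)=a(c)+b(c)(A-z(c))^{-1}$, which proves (1). On $\Sigma_{c_0}$ we have $A(X)=0$ and $A^2(X)\ne0$, so $1,A,A^2$ are independent. Statement (3) holds because $\Lambda^2A=\mp K_i(c_0)$.

\textbf{Case 2} (all $\Sigma_c$ are umbilical). Write $G=\pm\varphi^i\partial_i^2+G'$. Umbilicity means that $\partial_iG'=\sigma G'$, and then $\sigma=\partial_i\log|\varphi^j|$ for all $j\neq i$. By \eqref{eq:LC}, $\sigma-\partial_i\log|\varphi^i|$ depends only on $x_i$. So after reparametrizing $x_i$, the field $\partial_i$ is a conformal Killing vector $\omega$.

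Each $\Sigma_c$ is a sphere $e(c)^\perp$ with $e(c)$ non-null, and $\omega$ is normal to it. The compression of $\omega$ to $e(c)^\perp$ is skew and has every null vector as an eigenvector, so it vanishes. Thus $\omega$ has rank two, and its image $\Pi$ contains all the $e(c)$. The algebra $\fa$ preserves each $\Sigma_c$, so it annihilates each $e(c)$, and hence $\Pi$.

Let $A=e(c_0)\odot e(c_1)$ with $c_0\ne c_1$. It commutes with $\fa$. Its minimal polynomial has degree three, since it has rank two and $A(X)=0\ne A^2(X)$ on $\Sigma_{c_0}$. The operators $A$ and $(A-z)^{-1}+z^{-1}$ have image $\Pi$. So the root of $A$ is a function of $x_i$, and both $\Lambda^2A$ and $\Lambda^2(A-z)^{-1}$ are multiples of $\omega^2=p_i^2$ modulo $G$. The same is true of $K_i(c)$ by \eqref{eq:Kc}, because a CKT is constant along null geodesics.
\end{proof}

\subsection{Null coordinates}

\begin{definition}
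A \emph{null family} is a polynomial $\ell(z)=\ell_0+\dots+\ell_dz^d$, $d\geq1$, whose coefficients are linearly independent and span a totally null subspace of $\V$. Its \emph{roots} are the solutions of $\bp{\ell(z),X}=0$.
\end{definition}

\begin{proposition}[Null coordinates]\label{prop:null}
Every null essential coordinate is a function of a root of a null family $\ell$, and each root of $\ell$ defines a null essential coordinate. For every $z$, the algebra $\fa$ preserves the line $\R\ell(z)$ and contains a non-zero element of the form $\ell(z)\wedge q$.
\end{proposition}
\begin{proof}
Let $x_i$ be null, $\Sigma=\{x_i=c\}$ and $\theta=\theta_i(c)$. By \eqref{eq:nf}, $\nabla x_i=\varphi^i\theta$ on $\Sigma$. So the cone $\Sigma$ has tangent space $T=\{X,\theta X\}^\perp$, and $T^\perp\subset T$. The exterior derivative of $\bp{\theta X,dX}=0$ shows that $\theta T\subset T^\perp$. Thus
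\[
\theta\,dX=a\,\theta X+b\,X
\]
for $1$-forms $a,b$ on $\Sigma$. Differentiating again gives $b\wedge dX\equiv0\bmod T^\perp$. As $\dim T/T^\perp=n-2\geq2$, we get $b=0$.

Hence $\theta X$ has a constant null direction $\ell_c$ along $\Sigma$, and $\Sigma$ is open in $\ell_c^\perp\cap\N$. Since $\theta$ maps $\ell_c^\perp$ into $\R\ell_c$, we have $\theta=\ell_c\wedge q$. The algebra $\fa$ preserves $\Sigma$, so it preserves $\R\ell_c$.

Suppose $\bp{\ell_c,\ell_{c'}}\ne0$. Then $\theta\ell_{c'}$ is non-zero and proportional to $\ell_{c'}$. So $\ell_{c'}$ is one of the two null lines in the non-degenerate plane $\operatorname{im}\theta$. This cannot hold for an open set of $c'$. Hence the $\ell_c$ span a totally null subspace.

The direction of $\nabla x_i$ is an algebraic function of $X$. So is the direction of the unique $\theta\in\fa$ tangent to it, and hence so is $\ell_{x_i}=\theta X$. The Zariski closure of the $\ell_c$ is therefore an irreducible curve $\Gamma$, say of degree $d$.

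Let $K$ be as in Theorem~\ref{thm:ben}. Consider the irreducible variety of pairs $(\ell,X)$ with $\ell\in\Gamma$ and $X\in\ell^\perp\cap\N$. On an open piece of it, $\ell$ is orthogonal to $\fa X$ and is an eigenform of $K$ at $X$. So this holds on the whole variety.

The span of $\Gamma$ is totally null, so a generic $X\in\N$ cuts $\Gamma$ in a generic hyperplane section, consisting of $d$ distinct points. By the previous paragraph each of them represents the direction of some $dx_j$. Distinct points give distinct $j$, because $X$ is not in the span of $\Gamma$. So these $d$ points are real and linearly independent, and $\Gamma$ spans a projective space of dimension at least $d$. Therefore $\Gamma$ is a rational normal curve, parametrized by a null family $\ell(z)$. The differential of each root is proportional to one of the $dx_j$. The properties of $\fa$ extend to all $z$ by Zariski density.
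\end{proof}

\subsection{Compatibility}

\begin{proposition}[Relations between the coordinates]\label{prop:rel}
Let $A$ be given by Proposition~\ref{prop:nonnull}.
\begin{enumerate}
\item Each root of $A$ defines an essential coordinate.
\item Let $B$ be given by Proposition~\ref{prop:nonnull} for a coordinate which is not defined by a root of $A$. Then $(A-e)(B-f)=0$ for some constants $e,f$.
\item The values of each null family lie in one eigenspace of $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A root $z$ is $\fa$-invariant, so $dz$ is a combination of the $dx_j$. All of these are eigenforms of $\Lambda^2A$, so some $dx_j$ has the same eigenvalue as $dz$. By Lemma~\ref{lem:roots} it is proportional to $dz$.

(2) Let $w$ be the root of $B$ defining the coordinate. By Lemma~\ref{lem:roots} its normal is represented by an eigenvector of $A$, say with eigenvalue $e$. Put $\pi=A-e$. Then on an open subset of $\N$,
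\begin{equation}\label{eq:par}
\pi(B-w)^{-1}X\in\R\,\pi X .
\end{equation}
Fix $X$, put $R=(B-w)^{-1}$, and consider the curve $X(s)=(1+(w-s)R)^{1/2}X$ for $s$ near $w$. It lies in $\N$, the number $s$ is a root of $B$ at $X(s)$, and $X'(s)=-\frac12(B-s)^{-1}X(s)$. By \eqref{eq:par}, $\pi X(s)$ stays on the line $\R\pi X$. Taking derivatives at $s=w$ shows that $\pi R^jX\in\R\pi X$ for all $j$. Since $B$ is a polynomial in $R$, we obtain $\pi BX\wedge\pi X=0$ on $\N$.

The components of $\pi BX\wedge\pi X$ are quadratic forms of rank at most four, while $\N$ is a quadric of rank $n+2>4$. So they vanish on $\V$. The rank of $\pi$ is at least two, because the minimal polynomial of $A$ has degree at least three. A linear map which is point-wise proportional to a map of rank at least two is a constant multiple of it. Thus $\pi B=f\pi$.

(3) Let $\theta=\ell(z)\wedge q\in\fa$. It commutes with $A$, so $A\theta$ is skew and $\bp{AX,\theta X}=0$. For $X\in\ell(z)^\perp$ this gives $\bp{A\ell(z),X}=0$. So $\ell(z)$ is an eigenvector of $A$, and the eigenvalue is constant by continuity.
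\end{proof}

\section{The Classification of Conformally Separable Systems}\label{sec:class}

The conditions found above motivate the following definition.

\begin{definition}[Cyclidic data]\label{def:data}
\emph{Cyclidic data} consist of finitely many self-adjoint operators $A_\alpha$, finitely many null families $\ell_\beta$, and an abelian subalgebra $\fa\subset\so(\V)$, subject to the following conditions.
\begin{enumerate}
\item[(a)] Each $A_\alpha$ has minimal polynomial of degree at least three. For $\alpha\neq\alpha'$ there are constants $e,f$ with $(A_\alpha-e)(A_{\alpha'}-f)=0$.
\item[(b)] The values of all the $\ell_\beta$ span a totally null subspace. For each $\alpha,\beta$, the values of $\ell_\beta$ lie in one eigenspace of $A_\alpha$.
\item[(c)] The algebra $\fa$ commutes with each $A_\alpha$. For each $\beta$ and $z$, it preserves $\R\ell_\beta(z)$ and contains a non-zero element $\ell_\beta(z)\wedge q$.
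\item[(d)] On the open set considered, the roots $x_1,\dots,x_m$ of the $A_\alpha$ and $\ell_\beta$ are real and independent, $\dim\fa=n-m$, and $\fa$ acts locally freely.
\item[(e)] Some $\fa$-invariant CKT having all the $dx_i$ as eigenforms has pairwise distinct eigenvalues on the null ones.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (e) is void if there is at most one null root. In general the CKTs in question are the solutions of a system of linear equations for a quadratic form on $\Lambda^2\V$, so (e) is a rank condition. Example~\ref{ex:e} shows that it cannot be dropped.
\end{remark}

\begin{theorem}[Classification of conformally separable systems]\label{thm:main}
Let $M$ be conformally flat of dimension $n\geq4$ and arbitrary signature. The conformally separable systems on $M$ are precisely those whose algebra of ignorable fields and essential coordinates are the algebra $\fa$ and the roots of a set of cyclidic data.
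\end{theorem}
\begin{proof}
First note a consequence of a relation $(A-e)(B-f)=0$. For a root $w$ of $B$,
\begin{equation}\label{eq:eig}
\big((B-w)^{-1}-(f-w)^{-1}\big)X\in\ker(A-e).
\end{equation}
So the normal of $w$ is represented by an eigenvector of $A$, and by Lemma~\ref{lem:roots} the roots of $A$ and $B$ define different foliations.

Suppose a conformally separable system is given. Apply Proposition~\ref{prop:nonnull} to a non-null coordinate, then to one which is not yet accounted for, and so on. Do the same with Proposition~\ref{prop:null} for the null coordinates. Conditions (a)--(d) follow from Propositions~\ref{prop:nonnull}, \ref{prop:null} and \ref{prop:rel}. Here distinct null families are mutually orthogonal because the $dx_i$ are. Condition (e) follows from Theorem~\ref{thm:ben}.

Conversely, suppose cyclidic data are given. The roots are $\fa$-invariant by (c). By \eqref{eq:eig} and (b), the normal of any coordinate which is not a root of $A_\alpha$ is represented by an eigenvector $\nu\perp X$ of $A_\alpha$. Such a $\nu$ is orthogonal to every $(A_\alpha-z)^{-1}X$. Together with Lemma~\ref{lem:roots} and (b), this shows that the $dx_i$ are pairwise orthogonal.

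By Lemma~\ref{lem:roots}, all the $dx_i$ are eigenforms of $\Lambda^2A_\alpha$, and the eigenvalue belonging to a root of $A_\alpha$ differs from all the others. So a generic combination $K$ of the $\Lambda^2A_\alpha$ and the tensor in (e) is an $\fa$-invariant CKT with pairwise distinct eigenvalues on the $dx_i$.

It remains to find a metric for which $K$ is a Killing tensor. If $x_1$ is non-null, normalize $G$ by $G(dx_1,dx_1)=\pm1$. If $x_1$ is a root of $\ell$, normalize it by $\nabla x_1=\theta(x_1)$, where $\theta(z)=\ell(z)\wedge q(z)\in\fa$ is given by (c). In both cases $G$ is $\fa$-invariant. In coordinates $(x,t)$ adapted to $\fa$ it has the form
\[
G=\pm(p_1+a(x))^2+G_0\qquad\text{or}\qquad G=2\theta(x_1)p_1+G_0 ,
\]
where $a(x)\in\fa$ and $G_0$ does not contain $p_1$.

Subtract a multiple of $G$ from $K$ so that its eigenvalue on $dx_1$ is zero. Then $K$ does not contain $p_1$, and $\{G,K\}=\lambda G$ with $\lambda$ linear in the momenta. The left-hand side has degree at most one in $p_1$ in the first case, and degree zero in the second. The degree of $G$ in $p_1$ is two and one respectively, so $\lambda=0$. Theorem~\ref{thm:ben} now applies.
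\end{proof}

The next corollary answers the question from \cite{RM14a} recalled in the introduction. It applies in particular to every orthogonal conformally separable web.

\begin{corollary}[The KS-space]
If no essential coordinate is null, then modulo $S^2\fa$ and multiples of $G$ the KS-space is spanned by the tensors $\Lambda^2(A_\alpha-z)^{-1}$.
\end{corollary}
\begin{proof}
Since $S$ is invertible, the $K_i(c)$ span the KS-space modulo $S^2\fa$. Now use Proposition~\ref{prop:nonnull}(1). Its proof gives a multiple of $\Lambda^2(A-z)^{-1}$ for the chosen coordinate $x_i$. For another root $x_j$ of the same $A$, we have $p_j^2=f(x_j)\,\Lambda^2(A-x_j)^{-1}$ on null covectors for some function $f$. Indeed, $\partial_jX$ is normal to the level set and moves the root at unit speed, so it is congruent to $-\frac12(A-x_j)^{-1}X$. Hence $K_j(c)$ is also such a multiple.
\end{proof}

\section{Separable Systems and Frobenius Modules}\label{sec:frob}

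In this section we solve the conditions of Definition~\ref{def:data} when there are no null coordinates. We need the following ingredients.

\begin{itemize}
\item A commutative unital algebra $\B$ of dimension $m+2$, with a linear form $\tau$ such that $\tau(bb')$ is non-degenerate and $\tau(1)=0$. Let $(b_j)$ and $(b^j)$ be dual bases.
\item Generators $A_\alpha$ of $\B$ satisfying (a), with $\sum_\alpha m_{A_\alpha}=m$. We require each $\tau((A_\alpha-z)^{-1})$ to have $m_{A_\alpha}$ distinct real zeros which are not eigenvalues. List all these zeros as $x_1^0,\dots,x_m^0$, and let $A_{(i)}$ be the generator to which $x_i^0$ belongs.
\item A $\B$-module $N$ of dimension $n-m$, with a non-degenerate symmetric form $h$ for which $\B$ acts by self-adjoint operators, such that
\begin{equation}\label{eq:cas}
\sum_j b_jy\wedge b^jy'=0\qquad\text{for all }y,y'\in N .
\end{equation}
\end{itemize}

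\begin{theorem}[Normal form]\label{thm:frob}
For $n\ge4$, the conformally separable systems without null coordinates on conformally flat spaces are precisely those given, up to a conformal factor, by
\begin{equation}\label{eq:metric}
g=\frac14\sum_{i=1}^m\tau\big(w\,(A_{(i)}-x_i)^{-2}\big)\,dx_i^2+h(w\,dt,dt),\qquad
w=\prod_{i=1}^m\frac{A_{(i)}-x_i}{A_{(i)}-x_i^0}\in\B ,
\end{equation}
where the ignorable coordinates $t$ take values in $N$.
\end{theorem}
\begin{proof}
Suppose cyclidic data without null families are given. Transposing the relations in (a) shows that the $A_\alpha$ commute. Let $\B$ be the algebra they generate, and fix a generic $X_0\in\N$.

For $b\in\B$ and $\xi\in\fa$ the operator $b\xi$ is skew, so $\B X_0\perp N:=\fa X_0$. The space $\B X_0$ contains $X_0$, $A_1X_0$ and the $m$ normals. These span a non-degenerate subspace of dimension $m+2$. As $\dim N=n-m$, we get the orthogonal decomposition $\V=\B X_0\oplus N$, and $N$ is a $\B$-module. If $bX_0=0$, then $b$ annihilates both summands. So we may identify $\B X_0$ with $\B$ and put $\tau(b)=\bp{bX_0,X_0}$. Let $h$ be the scalar product of $N$.

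Let $\xi_y\in\fa$ be the element with $\xi_yX_0=y$. A product of three commuting skew operators is skew, so $\bp{\xi_yN,N}=0$. It follows that
\begin{equation}\label{eq:xi}
\xi_y\,b=by,\qquad \xi_y\,y'=-\sum_jh(b_jy,y')\,b^j\qquad(b\in\B,\ y'\in N).
\end{equation}

For any $(\B,\tau,N,h)$, formula \eqref{eq:xi} defines skew operators on $\B\oplus N$ which commute with $\B$. Their commutators vanish on $\B$, and for $y''\in N$,
\[
[\xi_y,\xi_{y'}]\,y''=\sum_j\big(h(b_jy,y'')\,b^jy'-h(b_jy',y'')\,b^jy\big).
\]
Since $\sum b_j\otimes b^j$ is symmetric, these vanish iff \eqref{eq:cas} holds. So the given data yield the ingredients listed above. Conversely, any such ingredients yield cyclidic data on $\B\oplus N$ near $X_0=1$, where the roots are independent because their normals are orthogonal and non-null.

Finally we compute the metric. The vector $-\frac12(A_{(i)}-x_i)^{-1}X$ moves the root $x_i$ at unit speed, and by orthogonality it fixes the other roots. Hence $X(x,t)=\exp(\xi_t)\,w^{1/2}$ is a section of $\N$ with roots $x_i$. Expanding $\bp{dX,dX}$ gives \eqref{eq:metric}.
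\end{proof}

\begin{example}[Non-orthogonal systems for the wave equation]
Condition \eqref{eq:cas} holds for every cyclic module, because $(b\otimes b')\sum b_j\otimes b^j=(bb'\otimes1)\sum b_j\otimes b^j$ is symmetric. Let $P(z)=z^2\prod_{a=1}^m(z-e_a)$ with $m\ge2$, and take $\B=\R[z]/P$, $A=z$ and $N=\R[z]/z^2$. Put $u(z)=\prod_i(z-x_i)$, and let $u_0$ be its value at $x^0$. Define $\tau(b)=-\sum_{P=0}\operatorname{Res}(bu_0/P)$, and let $h(y,y')$ be the coefficient of $z$ in $u_0yy'$. Then \eqref{eq:metric} becomes
\[
g=\sum_{i=1}^m\frac{u'(x_i)}{4P(x_i)}\,dx_i^2+2u(0)\,dt_0\,dt_1+u'(0)\,dt_0^2 .
\]
For $0<e_1<x_1<\dots<e_m<x_m$ this metric is Lorentzian and conformally flat. Since $A$ is not diagonalizable on $N$, no linear change of $t$ makes it diagonal.
\end{example}

\section{Main Application: The Wave Equation and Spaces of Constant Curvature}\label{sec:app}

\subsection{The Laplace and wave equations}

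Coordinates which R-separate the equation $\Delta\psi=0$ are conformally separable, as one sees by passing to principal symbols (cf.\ \cite{KM78,KM83}). In flat space the converse also holds.

\begin{corollary}[R-separation]\label{cor:R}
On a flat space of dimension $n\ge4$, the R-separable systems for $\Delta\psi=0$ are those given by cyclidic data. For the wave equation they are described by conditions (a)--(d) alone, and there is at most one null family, which has degree one. For the Euclidean Laplace equation they are given by \eqref{eq:metric}, and are orthogonal after a linear change of $t$.
\end{corollary}
\begin{proof}
Take a metric $g$ in the conformal class which has the form \eqref{eq:nf}. By conformal covariance it suffices to R-separate its conformal Laplacian $L$. Let $K=\sum c_jI_j$ have distinct eigenvalues on the $dx_i$. On a conformally flat manifold, every Killing tensor $K$ gives an operator $L_K=\nabla_aK^{ab}\nabla_b+f$ commuting with $L$, where $f$ is a natural expression in $K$ and $g$ \cite{MRS14}. In particular $f$ is $\fa$-invariant.

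Let $\hat F_i$ be the operator $\pm\partial_i^2+\Phi_i$ or $\theta_i\circ\partial_i+\partial_i\circ\theta_i+\Phi_i$, according to the type of $x_i$. Define $\hat I_j$ by $\hat F_i=\sum_jS_{ij}\hat I_j$. For $i\ne l$ the operator $\hat F_i$ commutes with $S_{lk}$, so
\[
0=[\hat F_i,\hat F_l]=\sum_{j,k}S_{ij}S_{lk}[\hat I_j,\hat I_k].
\]
The last sum also vanishes for $i=l$, by skew-symmetry. Hence the $\hat I_j$ commute. They are formally self-adjoint for the density $|\det S|\,dx\,dt$, since the cofactors of the $i$-th row of $S$ do not depend on $x_i$.

Put $R^2=|\det S|/\sqrt{|\det g|}$. Then $R^{-1}LR$ and $R^{-1}L_KR$ are formally self-adjoint for the same density. Real self-adjoint second order operators with equal principal symbols differ by a function. So these operators equal $\hat I_1+U$ and $\sum c_j\hat I_j+U_K$ for invariant functions $U,U_K$. The first order part of their commutator gives $dU_K=K\,dU$. By Theorem~\ref{thm:ben}, $U=\sum\varphi^iU_i(x_i)$. Thus $R^{-1}LR=\sum\varphi^i(\hat F_i+U_i)$, which separates.

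The null $dx_i$ span a totally null space. So there is at most one of them in Lorentzian signature, and none in Euclidean signature. In the latter case $h$ is definite, so $\B$ acts on $N$ diagonally in an orthonormal basis.
\end{proof}

\subsection{Spaces of constant curvature}

If $M_0$ has constant curvature, then $M=M_0\times\R$ with the metric $g_0+ds^2$ is conformally flat. Let $\omega=\partial_s\in\so(\V)$.

\begin{corollary}[Separable systems in spaces of constant curvature]\label{cor:scc}
Let $M_0$ be a space of constant curvature of dimension at least three and arbitrary signature. The separable systems on $M_0$, orthogonal or not, correspond precisely to the cyclidic data on $M_0\times\R$ with $\omega\in\fa$.
\end{corollary}
\begin{proof}
A separable system on $M_0$ gives one on $M$, since $p_s^2=\sum_i\varphi^iS_{i1}p_s^2$.

Conversely, take a conformally separable system on $M$ with $\omega\in\fa$. A conformal Killing vector commuting with the unit field $\omega$ is a Killing vector of $M_0$ plus a constant multiple of $\omega$. So $\fa=\fa_0\oplus\R\omega$, and the $x_i$ are functions on $M_0$.

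Write $\lambda(G_0+p_s^2)=\sum\varphi^iF_i$, and let $t^0$ be the ignorable coordinate dual to $\omega$ with respect to this splitting. For non-null $x_i$, the field $\partial_i$ is orthogonal to $\omega$. So $t^0-s$ depends only on the null coordinates, and $dt^0$ has unit length for $G_0+p_s^2$. Evaluating both sides on $dt^0$ gives $\lambda=\sum\varphi^i\lambda_i(x_i)$. Replacing the first column of $S$ by $(\lambda_i)$ replaces $\varphi^i$ by $\varphi^i/\lambda$. Thus $G_0+p_s^2$ itself has the form \eqref{eq:nf}. Setting $p_s=0$ completes the proof.
\end{proof}

\begin{remark}
Suppose the curvature is non-zero. Then $\V=\V_0\oplus\operatorname{im}\omega$, where $\V_0$ is the ambient space of $M_0$. Each $A_\alpha$ is scalar on $\operatorname{im}\omega$, and its restriction to $\V_0$ defines a concircular tensor on $M_0$. So the non-null coordinates are governed by concircular tensors, as in the orthogonal theory of \cite{RM14a,RM14b}.
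\end{remark}

\subsection{The limits of the classification}

The orthogonal systems can be listed by labelled forests \cite{BKM}. The following proposition shows that no comparable list exists in general, even in flat space and without null coordinates.

\begin{proposition}[Wildness]\label{prop:wild}
Every triple $(N_1,N_2,N_3)$ of quadratic forms on $\R^s$ defines a separable system on a flat space of signature $(s+3,s+3)$. Congruent triples give equivalent systems. Conformally equivalent systems come from triples which are congruent up to scaling and permuting their members.
\end{proposition}
\begin{proof}
Let $y,y^*\in\R^s$ and
\[
g=\sum_{a=1}^3\big(dx_a^2-dx_{a+3}^2+2(x_a+x_{a+3})N_a(dy,dy)\big)+2\,dy\cdot dy^* .
\]
Put $u_a=x_a+x_{a+3}$, $v_a=x_a-x_{a+3}-N_a(y,y)$ and $\eta=y^*+\sum u_aN_ay$. Then $g=\sum du_a\,dv_a+2\,dy\cdot d\eta$, so $g$ is flat.

The contravariant metric is a sum of terms each depending on a single $x_i$. So it has the form \eqref{eq:nf} with $\varphi^i=1$ and ignorable coordinates $(y,y^*)$. The second fundamental forms of the level sets of $x_a$ and $x_{a+3}$ are trace-free, and they restrict on $\fa$ to multiples of $N_a$. Trace-free second fundamental forms are conformally invariant up to scale, and the claims follow.
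\end{proof}

The classification of triples of quadratic forms up to congruence is wild \cite{BLS05}. We end with two examples involving several null coordinates. In both, $x_b,y_b$ are null Cartesian coordinates with momenta $p_b,\pi_b$.

\begin{example}[Condition (e) is needed]\label{ex:e}
Consider the flat metric $G=2p_1\pi_1+2p_2\pi_2+p_\zeta^2$ in dimension five, and put $\sigma=x_1+x_2$. Let $\fa$ be spanned by $\pi_1$, $\pi_2$ and the null rotation $k=\sigma p_\zeta-\zeta(\pi_1+\pi_2)$. The coordinates $x_1,x_2$ are the roots of two null families of degree one, and (a)--(d) hold. In any coordinates adapted to $\fa$, the coefficient of $k^2$ in $G$ is $\sigma^{-2}$, while the coefficients of $p_1\pi_1$ and $p_2\pi_2$ are constant. Conformal separation would force $\sigma^{-2}$ to be a sum $f_1(x_1)+f_2(x_2)$, which it is not.
\end{example}

\begin{example}[Failure of Eisenhart's condition]
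Consider the flat metric $G=2\sum_{b=1}^3p_b\pi_b$, and put $\sigma=x_1+x_2+x_3$. The Killing vectors $k_0=\sum\pi_b$ and $k_b=x_bk_0-\sigma\pi_b$ commute and satisfy $k_1+k_2+k_3=0$. Take ignorable coordinates vanishing on $\{y=0\}$. Then
\[
G=\frac{2}{x_1+x_2+x_3}\sum_{b=1}^3(x_bk_0-k_b)\,p_b ,
\]
which is separable with $\varphi^b=1/\sigma$. Here $\partial_2\partial_3\log\varphi^1\neq0$. By contrast, $\partial_j\partial_k\log\varphi^i=0$ for distinct $i,j,k$ in every orthogonal system of constant curvature \cite{Eis34,RM14b}. So null coordinates give St\"ackel structures which do not occur in the orthogonal theory.
\end{example}

\section{Conclusion}

We have shown that on a conformally flat space of dimension at least four, every essential separable coordinate is a root of a self-adjoint operator or of a null family, and we have determined how these fit together. This describes the R-separable systems of the Laplace and wave equations, and the separable systems of spaces of constant curvature in any signature. Without null coordinates the metric is given by the single formula \eqref{eq:metric}.

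Two limitations remain. The hypothesis $n\geq4$ is used in Lemma~\ref{lem:complex} and Proposition~\ref{prop:null}, so the classical three-dimensional conformal problem is not covered. With two or more null coordinates, condition (e) is decided by linear algebra for given data, but we have no closed formula for its solutions. It would be interesting to find an analogue of Theorem~\ref{thm:frob} for that case.

\end{document}
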